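# Additive estimators attain the minimax rate for every additive functional of a discrete distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal constant factor, the minimax mean squared error of estimating $\sum_{i=1}^k\phi_i(p_i)$ from $n$ samples of an unknown distribution $(p_1,\dots,p_k)$. The result holds for arbitrary bounded Borel functions $\phi_i$, all $n\ge1$ and all $k\ge3$. The risk is given by a convex program involving one binomial count at a time, and an additive estimator attains it with the same sample size. We then evaluate the program for functions with a singularity at zero. This extends the Fukuchi–Sakuma rates to all regimes under half as many derivatives, settles the range they left open, and corrects their rate for small alphabets.

## 1. The problem and earlier results

Let $N\sim\mathrm{Mult}(n,P)$, where $P=(p_1,\dots,p_k)$, and put
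$$\theta(P)=\sum_{i=1}^k\phi_i(p_i),\qquad R^*=\inf_T\sup_P E_P\big(T(N)-\theta(P)\big)^2 .$$
The *symmetric case* is $\phi_1=\dots=\phi_k=\phi$.

**Explicit rates.** Jiao, Venkat, Han and Weissman [3] and Wu and Yang [4] found the rate for Shannon entropy, and [3] also treats power sums. Fukuchi and Sakuma [1] considered functions with $|\phi^{(4)}(x)|=Wx^{\alpha-4}+O(1)$, $0<\alpha<1$. They stated
$$R^*\asymp \frac{k^2}{(n\log n)^{2\alpha}}+\frac{k^{2-2\alpha}}n\qquad\text{for } n\gtrsim \frac{k^{1/\alpha}}{\log k},\tag{1}$$
assuming $k\gtrsim\log^{4/3}n$ when $\alpha\le1/2$. They suggested that two derivatives might suffice. Their later paper [2] adds $\alpha=1$ (four derivatives), $1<\alpha<3/2$ (six derivatives) and the parametric range $\alpha\ge3/2$. For $\alpha\le1/2$ it assumes $k\gtrsim\log^4n$ and leaves smaller $k$ open.

Recently Wang [5] settled the sample complexity of Rényi entropy of fixed noninteger order. Adibi and Krysta [6] treated, at fixed accuracy, varying orders and logarithms of additive functionals with a leading power.

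**General functionals.** Valiant and Valiant [7] showed that additive ("linear") estimators are nearly optimal for symmetric functionals that are Lipschitz in the relative earthmover distance; see also [8]. These results use extra samples and exclude high accuracy. Hao and Orlitsky [9] give general upper bounds that lose a small power of $n$ in the variance.

For $k$ independent coordinates under a moment constraint, Polyanskiy and Wu [10] bound the risk between $\delta^2/2400-kK_V/2$ and $\delta^2$, in our normalization. Here $\delta$ is a $\chi^2$-modulus of continuity and $K_V$ is the largest variance of $\phi$ under an admissible prior. For priors of mean at most $1/k$ and a fixed nonconstant $\phi$, the term $kK_V$ stays bounded away from zero. So these bounds do not determine the rate when $R^*\to0$.

## 2. New results

Replacing each $\phi_i(x)$ by $\phi_i(x)-\phi_i(0)-(\phi_1(1)-\phi_1(0))x$ changes $\theta$ by a known constant. We may therefore assume
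$$\phi_i(0)=0\ \text{ for all } i,\qquad \phi_1(1)=0.\tag{2}$$

For $g:\{0,\dots,n\}\to\mathbb R$, let $E_xg$ and $\mathrm{Var}_xg$ be the mean and variance of $g(\nu)$ when $\nu\sim\mathrm{Bin}(n,x)$. For $a>0$ define
$$\rho_n(f,a)=\inf_g\ \sup_{0\le x\le1}\ \max\left\{\frac{|E_xg-f(x)|}{x+a},\ \sqrt{\frac{\mathrm{Var}_xg}{x+a}}\right\}.$$
This is a convex program in $n+1$ unknowns. Put
$$\rho=\inf\Big\{\max_i\rho_n(\phi_i,a_i):\ a_i>0,\ \sum_ia_i=1\Big\}.$$
In the symmetric case $\rho=\rho_n(\phi,1/k)$, because $\rho_n(f,a)$ is nonincreasing in $a$. Let $R_{\rm add}$ be the minimax risk among estimators of the form $\sum_ig_i(N_i)$.

**Theorem 1.** There is a universal constant $c>0$ such that, for all $n\ge1$, $k\ge3$ and all bounded Borel $\phi_1,\dots,\phi_k:[0,1]\to\mathbb R$ satisfying (2),
$$c\rho^2\le R^*\le R_{\rm add}\le8\rho^2 .$$

The functions may be discontinuous and may depend on $n$ and $k$. In the symmetric case one can use the same $g$ for every symbol. For $k=2$, every estimator is already additive.

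Next we evaluate $\rho$ in the symmetric case. Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing and of *index* $\alpha\in[0,2)$. This means that for every $\varepsilon>0$,
$$c_\varepsilon\lambda^{\alpha-\varepsilon}\le\omega(\lambda h)/\omega(h)\le C_\varepsilon\lambda^{\alpha+\varepsilon}\qquad(1\le\lambda\le1/h).\tag{3}$$
Regular variation at zero implies (3). Let $\mathcal E_d(\phi)$ be the error of best uniform approximation of $\phi$ on $[0,1]$ by polynomials of degree at most $d$. Define
$$J(t)=k\,\omega\big(t\wedge\tfrac1k\big)+\int_{t\wedge 1/k}^{t}\frac{\omega(h)}{h^2}\,dh .$$

**Theorem 2.** Let $\phi$ be bounded and Borel. Suppose that, for some $A\ge2$ and some sign $\sigma$:

- (a) $\mathcal E_d(\phi)\le A\,\omega(d^{-2})$ for all $d\ge1$;
- (b) $\sigma[\phi(2h)-2\phi(h)+\phi(0)]\ge\omega(h)/A$ for $0<h\le1/A$;
- (c) if $\alpha=1/2$, then $\omega(h)=\sqrt h$ and $t\mapsto\phi(\sin^2t)$ is $A$-Lipschitz.

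Then for all $n,k\ge3$, with constants depending only on $A$ and $\omega$,
$$R^*\asymp J\Big(\frac1{n\log(k\wedge n)}\Big)^2+\frac{J(1)^2}{n}.$$
The rate is attained by the unbiased estimator of $\sum_iQ(p_i)$ for a single polynomial $Q$, with no sample splitting.

**Corollary 3.** Let $0<\alpha<2$ and $s=\max(2,\lceil2\alpha\rceil)$. Suppose $\phi\in C[0,1]\cap C^s(0,1]$ satisfies $|\phi^{(s)}(x)|\lesssim x^{\alpha-s}$ on $(0,1]$ and $|\phi''(x)|\gtrsim x^{\alpha-2}$ near zero. Put $n_*=n\log(k\wedge n)$. Then for all $n,k\ge3$,
$$R^*\asymp_\phi\begin{cases}\dfrac{k^2}{(k+n_*)^{2\alpha}}+\dfrac{k^{2-2\alpha}}n,&0<\alpha<1,\\[3mm] \log^2\Big(1+\dfrac k{n_*}\Big)+\dfrac{\log^2k}n,&\alpha=1,\\[3mm] \dfrac{(k\wedge n_*)^2}{n_*^{2\alpha}}+\dfrac1n,&1<\alpha<2.\end{cases}$$

For $\alpha<3/2$, the hypotheses of [1, 2] imply these by integration. Two derivatives replace four, three replace six, and no relation between $n$ and $k$ is needed.

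For $\alpha\le1/2$ and $k\le n$ the rate is $k^2/(n\log k)^{2\alpha}$. This settles the range left open in [2]. It also shows that (1) is incorrect for $\alpha\le 1/2$ when $\log k=o(\log n)$. At $k=\lceil\log^4n\rceil$, for example, the true risk is larger by a factor of order $(\log n/\log\log n)^{2\alpha}$. For the pure power $\phi(x)=x^\alpha$, the factor $\log k$ already appears in Wang's sample complexity [5].

**Method.** The main step turns an arbitrary estimator into an additive one. We average its Hájek projections [12] along a path of product priors. No concentration of $\theta$ under the priors is required, which is why no term like $K_V$ arises. Obtaining additive estimators by duality follows [7, 10], and the weighted bias criterion goes back to Paninski [11].

Throughout, $\|\cdot\|$ is the supremum norm. In Sections 3 and 4, the constants $c,C$ are universal.

## 3. The upper bound in Theorem 1

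The map $g\mapsto q$, where $q(x)=E_xg$, is a linear bijection onto the polynomials of degree at most $n$. Write $V_x(q)=\mathrm{Var}_xg$ and $q^{[j]}=q^{(j)}/j!$.

**Lemma 4.** We have
$$V_x(q)=\sum_{j=1}^n\binom nj^{-1}\big(x(1-x)\big)^jq^{[j]}(x)^2,\tag{4}$$
and $\mathrm{Var}_P\sum_ig_i(N_i)\le2\sum_i\mathrm{Var}_{p_i}g_i$.

*Proof.* Fix $x$. For $\xi\in\{0,1\}^n$ we have the Hoeffding expansion
$$g\Big(\sum_s\xi_s\Big)=\sum_{j=0}^n\binom nj^{-1}q^{[j]}(x)\sum_{|I|=j}\prod_{s\in I}(\xi_s-x).$$
Indeed, both sides are functions of $\sum_s\xi_s$, and for every $y$ both have mean $q(y)$ under independent Bernoulli$(y)$ variables.

Apply this to $g_i$, with $x=p_i$ and $\xi_s$ the indicator that observation $s$ equals $i$. Products over different sets $I$ are orthogonal. With $\Sigma=\mathrm{diag}(P)-PP^{\mathsf T}$, we get
$$\mathrm{Cov}\big(g_i(N_i),g_l(N_l)\big)=\sum_{j\ge1}\binom nj^{-1}(\Sigma_{il})^j\,q_i^{[j]}(p_i)\,q_l^{[j]}(p_l).$$
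Taking $i=l$ gives (4). Moreover,
$$v^{\mathsf T}\Sigma v=\sum_{i<l}p_ip_l(v_i-v_l)^2\le2\sum_i\Sigma_{ii}v_i^2,$$
so $2\,\mathrm{diag}\,\Sigma-\Sigma\succeq0$. By the Schur product theorem, the entrywise powers satisfy $\Sigma^{\circ j}\preceq2\,\mathrm{diag}\,\Sigma^{\circ j}$ for all $j\geq1$. Summing over $j$ proves the inequality. ∎

For $r>\rho$, choose weights $a_i$ and functions $g_i$ for which every objective is at most $r$. Since $\sum_i(p_i+a_i)=2$, the estimator $\sum_ig_i(N_i)$ has absolute bias at most $2r$ and variance at most $4r^2$. Hence $R_{\rm add}\le8\rho^2$.

## 4. The lower bound in Theorem 1

By homogeneity, it suffices to show that $\rho\le C$ whenever some estimator $T$ has worst-case risk at most $1$. Fix such a $T$.

We use a standard two-point bound. If a functional $\vartheta$ has an estimator with worst-case risk at most $r^2$, then
$$|\vartheta(P)-\vartheta(Q)|\le r\big(2+\pi\sqrt n\,\|\sqrt P-\sqrt Q\|_2\big).\tag{5}$$
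To see this, join $\sqrt P$ to $\sqrt Q$ by a unit-speed great-circle arc. Its length is at most $\frac\pi2\|\sqrt P-\sqrt Q\|_2$, and the Fisher information along its interior is $4n$. By Cauchy–Schwarz, the mean of the estimator has derivative at most $2r\sqrt n$ in absolute value. The bias at each end is at most $r$.

### Step 1. Regularity forced by the risk bound

Let $H(x,y)^2=(\sqrt x-\sqrt y)^2+(\sqrt{1-x}-\sqrt{1-y})^2$. Then $|x-y|\le2H(x,y)$. Also $H(y,x)^2\le(y-x)^2/(x(1-x))$, which gives $E_xH(\nu/n,x)^2\le1/n$.

**Lemma 5.** For every $i$ and all $x,y\in[0,1]$,
$$\|\phi_i\|\le C\sqrt n,\qquad|\phi_i(x)-\phi_i(y)|\le C\big(1+\sqrt nH(x,y)\big).$$
Consequently
$$E_x\big(\phi_i(\nu/n)-\phi_i(x)\big)^2\le C.\tag{6}$$

*Proof.* Since $\theta(1,0,\dots,0)=0$, (5) gives $|\theta|\le M:=7\sqrt n$. Thus for distinct $i,j,l$,
$$|\phi_i(x)+\phi_j(y)+\phi_l(1-x-y)|\le M\qquad(x+y\le1).$$
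Taking $y=0$ and exchanging $i$ and $j$ shows $\|\phi_i-\phi_j\|\le2M$. So $f=\phi_1$ satisfies $|f(x)+f(y)+f(1-x-y)|\le5M$.

Taking $y=x\le1/2$ gives $|f(x)|\le(\|f\|+5M)/2$. Taking $y=0$ then gives $\|f\|\le5M+(\|f\|+5M)/2$. Hence $\|f\|\le15M$, which proves the first claim.

Let $0\le x<y\le1/2$, $h=y-x$ and $u\in[1/4,1/2]$. Apply (5) to the distributions $(y,u,1-y-u)$ and $(x,u+h,1-y-u)$ on the symbols $i,j,l$. Since $\sqrt{u+h}-\sqrt u\le h$,
$$\big|\phi_i(y)-\phi_i(x)-[\phi_j(u+h)-\phi_j(u)]\big|\le C\big(1+\sqrt nH(x,y)\big).$$
The average of the bracket over $u$ has absolute value at most $8h\|\phi_j\|\le C\sqrt nH(x,y)$. This proves the second claim on $[0,1/2]$.

For $x,y\ge1/2$, apply (5) to $(x,1-x)$ and $(y,1-y)$ on the symbols $i,j$, and use the case just proved for $\phi_j$. If $x<1/2<y$, pass through $1/2$. ∎

### Step 2. Poissonization at the same sample size

The usual Poissonization changes $n$ by a constant factor, which we must avoid.

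Let $m=k-1$. For $z\in[0,1]^m$ write $|z|=\sum_iz_i$ and $\Phi(z)=\sum_{i\le m}\phi_i(z_i)$. By (6), the estimator $T_1=T-\phi_k(N_k/n)$ has risk at most $C$ for $\Phi(z)$ under every $P=(z,1-|z|)$.

For the rest of this section, $N$ denotes $(N_1,\dots,N_m)$, and we regard $T_1$ as a function of $N$. Let $T_2=T_1$ when $|N|\le3n/4$, and $T_2=0$ otherwise. Bold symbols $\mathbf E_z,\mathbf{Var}_z$ refer to independent counts $N_i\sim\mathrm{Poi}(nz_i)$. Likewise $\mathbf E_x,\mathbf{Var}_x$ refer to a single $\mathrm{Poi}(nx)$ count.

**Lemma 6.** $\mathbf E_z(T_2-\Phi(z))^2\le C$ whenever $|z|\le1/2$.

*Proof.* Write $z=sv$, where $s\le1/2$ and $v$ is a probability vector. By (5) applied to $T_1$,
$$|\Phi(sv)-\Phi(tv)|\le C\big(1+|\sqrt{ns}-\sqrt{nt}|\big)\qquad(0\le t\le3/4).\tag{7}$$
In particular $\Phi(z)^2\le Cn$. By Chebyshev's inequality, the event $|N|>3n/4$ has probability at most $8/n$. It therefore contributes at most $C$.

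Let $\mathsf p_s$ and $\mathsf b_t$ be the mass functions of $\mathrm{Poi}(ns)$ and $\mathrm{Bin}(n,t)$. For $\nu\le3n/4$ put $\ell=\lfloor\sqrt\nu\rfloor$ and $t_\ell=\ell^2/n$. Then
$$\mathsf p_s(\nu)\le\frac C{\ell+1}e^{-(\sqrt\nu-\sqrt{ns})^2},\qquad \mathsf b_{t_\ell}(\nu)\ge\frac c{\ell+1}.$$
Both bounds are immediate for $\nu=0$. For $\nu\ge1$, the first follows from Stirling's formula and the inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. The second follows from Stirling's formula and
$$\log\frac{\mathsf b_{\nu/n}(\nu)}{\mathsf b_{t_\ell}(\nu)}=n\,\mathrm{KL}(\nu/n\,\|\,t_\ell)\le\frac{(\nu-\ell^2)^2}{\ell^2(1-t_\ell)}\le16 .$$
Hence $\mathsf p_s(\nu)\le Ce^{-(\ell-\sqrt{ns})^2/2}\,\mathsf b_{t_\ell}(\nu)$.

Given $|N|=\nu$, the law of $N$ is $\mathrm{Mult}(\nu,v)$, both in the Poisson model and under $P=(t_\ell v,1-t_\ell)$. So the event $|N|\le3n/4$ contributes at most
$$C\sum_{\ell^2\le3n/4}e^{-(\ell-\sqrt{ns})^2/2}\,E_{(t_\ell v,1-t_\ell)}\big(T_1-\Phi(sv)\big)^2 .$$
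By (7), the expectation is at most $C(1+(\ell-\sqrt{ns})^2)$. The sum is therefore bounded by a universal constant. ∎

### Step 3. Extracting an additive estimator

**Lemma 7.** Let $U:\mathbb N_0^m\to\mathbb R$ vanish for $|N|>n$, and let $f_i(0)=0$. Suppose
$$\mathbf E_z\Big(U-\sum_if_i(z_i)\Big)^2\le1\qquad\text{whenever } |z|\le1/2 .$$
Then there are bounded functions $g_i:\mathbb N_0\to\mathbb R$ and numbers $a_i\ge0$ with $\sum_ia_i\le1$ such that
$$|\mathbf E_xg_i-f_i(x)|+\mathbf{Var}_xg_i\le74(x+a_i)\qquad(0\le x\le1/4).$$

*Proof.* **Duality.** Let $\mathcal G$ be the set of tuples $(g_i)$ of functions bounded by $2\|U\|$ and constant on $\{\nu>n\}$. It is a compact convex subset of a finite-dimensional space. Put $b_i(x)=\mathbf E_xg_i-f_i(x)$. It suffices to find $g\in\mathcal G$ with
$$\sum_i\big[\sigma_ib_i(x_i)+\mathbf{Var}_{x_i}g_i-74x_i\big]\le74\tag{8}$$
for all $x_i\in[0,1/4]$ and all signs $\sigma_i$. We can then take $a_i=\frac1{74}\sup_x(|b_i(x)|+\mathbf{Var}_xg_i-74x)$, which is nonnegative because $x=0$ is allowed.

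The left side of (8) is convex and continuous in $g$. By the minimax theorem [13], it is enough to satisfy each finite convex combination of these inequalities, with $g$ depending on the combination. Only the marginals of the combination matter.

So let $(X_i,\sigma_i)$ be independent, finitely supported random pairs, and put $\Lambda=1+\sum_i\mathbb EX_i$. We must find $g\in\mathcal G$ with
$$\sum_i\mathbb E[\sigma_ib_i(X_i)]+\sum_i\mathbb E\,\mathbf{Var}_{X_i}g_i\le74\Lambda.\tag{9}$$

**A path of priors.** Put $\gamma=1/(8\Lambda)$. Let $t$ be uniform on $[-1/2,1/2]$ and independent of the pairs. Given $t$ and the pairs, independently for each $i$, set
$$Z_i=X_i\ \text{ with probability }\gamma(1+t\sigma_i),\qquad Z_i=0\ \text{ otherwise.}$$
Then $\mathbb E|Z|\le1/8$. Write $z^{i,x}$ for the vector $z$ with coordinate $i$ replaced by $x$. Note that $Z^{i,0}$ is independent of $(X_i,\sigma_i)$.

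Let $\zeta(s)=(1-4s)_+$, and put
$$\zeta_i=\zeta(|Z^{i,0}|),\qquad c_i=\mathbb E\zeta_i,\qquad \bar c=\mathbb E\zeta(|Z|).$$
Since $\zeta$ is nonincreasing and $4$-Lipschitz,
$$c_i\ge\bar c\ge\tfrac12,\qquad\sum_i(c_i-\bar c)\le4\,\mathbb E|Z|\le\tfrac12.\tag{10}$$

**The estimator.** Define
$$g_{i,z}(\nu)=\mathbf E_z\big[U(N^{i,\nu})-U(N^{i,0})\big],\qquad g_i=\frac{\mathbb E[\zeta_i\,g_{i,Z}]}{c_i}.$$
The function $g_{i,z}$ does not depend on $z_i$, and $(g_i)\in\mathcal G$.

**Bias.** Let $B(z)=\mathbf E_zU-\sum_if_i(z_i)$, so that $|B(z)|\le1$ for $|z|\le1/2$. Since $f_i(0)=0$,
$$c_ib_i(x)=\mathbb E\big[\zeta_i\big(B(Z^{i,x})-B(Z^{i,0})\big)\big].\tag{11}$$
If $\zeta_i>0$ and $x\le1/4$, then $|Z^{i,x}|\le1/2$. Thus $|b_i(x)|\le2$.

Put $F(z)=\zeta(|z|)B(z)$, so that $|F|\le1$. Given $t$, the law of $Z$ is a product of measures that are affine in $t$. The product rule gives
$$\frac d{dt}\mathbb E[F(Z)\mid t]=\gamma\sum_i\mathbb E\big[\sigma_i\big(F(Z^{i,X_i})-F(Z^{i,0})\big)\mid t\big].$$
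The integral of the left side over $[-1/2,1/2]$ is at most $2$.

Next, $F(Z^{i,x})-F(Z^{i,0})$ differs from $\zeta_i(B(Z^{i,x})-B(Z^{i,0}))$ by $(\zeta(|Z^{i,x}|)-\zeta_i)B(Z^{i,x})$. This difference vanishes when $\zeta_i=0$, and has absolute value at most $4x$ otherwise. So (11) gives
$$\sum_ic_i\,\mathbb E[\sigma_ib_i(X_i)]\le\frac2\gamma+4\sum_i\mathbb EX_i\le20\Lambda .$$
By (10) and $|b_i|\le2$, replacing each $c_i$ by $\bar c$ costs at most $1$. Hence
$$\sum_i\mathbb E[\sigma_ib_i(X_i)]\le42\Lambda .$$

**Variance.** Up to an additive constant, $g_{i,z}(N_i)$ equals $\mathbf E_z[U\mid N_i]$. After centering, these projections are orthogonal. Thus
$$\sum_i\mathbf{Var}_{z_i}g_{i,z}\le\mathbf{Var}_zU\le1\qquad(|z|\le1/2).$$
Given $t$, $(X_i,\sigma_i)$ and $Z^{i,0}$, we have $Z_i=X_i$ with probability at least $\gamma/2$. Using convexity of the variance first,
$$\sum_i\mathbb E\,\mathbf{Var}_{X_i}g_i\le2\sum_i\mathbb E[\zeta_i\mathbf{Var}_{X_i}g_{i,Z}]\le\frac4\gamma\,\mathbb E\sum_i\zeta_i\mathbf{Var}_{Z_i}g_{i,Z}\le\frac4\gamma=32\Lambda .$$
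The last inequality holds because every $\zeta_i$ vanishes when $|Z|>1/2$. Adding the bias and variance bounds proves (9). ∎

### Step 4. Returning to binomial counts

Apply Lemma 7 after dividing $T_2$ and the $\phi_i$ by a universal constant, and then scale back. Add $1/k$ to each $a_i$ and put $a_k=1$. All weights are now positive, and $1\le\sum_{i\le k}a_i\le3$.

Normalizing the weights increases each $\rho_n(\phi_i,a_i)$ by a factor of at most $3$. So it remains to prove $\rho_n(\phi_i,a_i)\le C$ for each $i$. For $i=k$ this follows from (6). Fix $i<k$, drop the index, and write $w=x+a_i\le3$.

We use the known bound $\mathsf b_x\le\mathsf p_x/(1-x)$; see [14]. For completeness, note that
$$(1-x)\frac{\mathsf b_x(\nu)}{\mathsf p_x(\nu)}=(1-x)^{n-\nu+1}e^{nx}\prod_{0\le j<\nu}\Big(1-\frac jn\Big).$$
This is at most $1$ for $\nu=0$. For $1\le\nu\le n$ it is largest at $x=y:=(\nu-1)/n$. There its logarithm is $\sum_{j<\nu}\log(1-j/n)-n\int_0^y\log(1-t)\,dt\le0$.

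For $x\le1/4$ it follows that $\chi^2(\mathsf b_x\|\mathsf p_x)\le2x$, and so $|E_xg-\mathbf E_xg|\le\sqrt{2x\,\mathbf{Var}_xg}$. Hence
$$|E_xg-\phi(x)|\le Cw,\qquad E_x(g-\phi(x))^2\le Cw\qquad(x\le1/4).\tag{12}$$

Let $\Omega=\{\nu>n/4\}$. Define $\tilde g(\nu)=\phi(\nu/n)$ on $\Omega$ and $\tilde g=g$ elsewhere.

*Suppose $x\le1/8$.* Chebyshev's inequality gives $\Pr_x(\Omega)\le64x/n$. By (12) and $\|\phi\|\le C\sqrt n$, we get $E_x(\tilde g-\phi(x))^2\le Cw$. Also
$$|E_x(\tilde g-g)|\le E_x\big[|g-\phi(x)|;\Omega\big]+C\sqrt n\Pr\nolimits_x(\Omega)\le C\sqrt{wx}+Cx\le Cw .$$
So both the bias and the variance of $\tilde g$ are at most $Cw$.

*Suppose $x>1/8$.* It is enough to show $E_x(\tilde g-\phi(x))^2\le C$. The contribution of $\Omega$ is bounded by (6). If $x\le1/4$, the contribution of $\Omega^c$ is bounded by (12).

If $x>1/4$, then on $\Omega^c$ we have $\mathsf b_x(\nu)\le\mathsf b_{1/4}(\nu)$ and $H(1/4,x)\le H(\nu/n,x)$. Lemma 5 gives
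$$E_x\big[(g-\phi(x))^2;\Omega^c\big]\le2E_{1/4}\big(g-\phi(\tfrac14)\big)^2+C\,E_x\big[1+nH(\nu/n,x)^2\big]\le C .$$

Thus $\rho\le C$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Constants may now depend on $A$ and $\omega$. Normalize so that $\phi(0)=\phi(1)=0$. This preserves (a) and (b), and changes the constant in (c) by a bounded factor. Put
$$K=k\wedge n,\qquad L=\log K\ge1,\qquad\tau=\frac1{nL},\qquad w(x)=x+\frac1k,\qquad W(x)=\frac{w(x)}x .$$
The function $W$ is decreasing. Define the seminorms
$$\|f\|_w=\sup_x\frac{|f(x)|}{w(x)},\qquad S(q)=\sup_x\sqrt{\frac{V_x(q)}{w(x)}} .$$
Then $\rho=\inf_{\deg q\le n}\max\{\|\phi-q\|_w,S(q)\}$. By Theorem 1, we must show $\rho\asymp J(\tau)+J(1)/\sqrt n$.

Fix $\beta\in(\alpha\vee1,2)$. The function $J$ is nondecreasing, and
$$J(t)\ge c\,\frac{\omega(t)}{w(t)},\qquad w(\lambda t)J(\lambda t)\le C\lambda^\beta w(t)J(t)\quad(1\le\lambda\le1/t).\tag{13}$$
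For the first inequality, use the first term of $J$ when $t\le2/k$, and the integral over $[t/2,t]$ otherwise.

For the second, if $\lambda t\le1/k$, then $wJ\asymp\omega$ at both points and (3) applies. If $t\ge1/k$, use $w(\lambda t)\le\lambda w(t)$ and
$$J(\lambda t)-J(t)\le C\lambda^{\beta-1}\omega(t)/t\le C\lambda^{\beta-1}J(t).$$
In the remaining case, pass through $1/k$.

We use two classical inequalities for a polynomial $Q$ of degree at most $d$; see [16].

- **Markov:** $\|Q'\|\le2d^2\|Q\|$ on $[0,1]$.
- **Bernstein's growth bound:** if $z\in\mathbb C$ and $|z-a|+|z-b|\le(1+r^2/2)(b-a)$, then $|Q(z)|\le e^{dr}\max_{[a,b]}|Q|$.

### 5.1 Upper bound

**Lemma 8.** Let $\deg Q\le d\le n$, $\|Q\|\le1$ and $u=e^2d^2/n$. The $j$th term of $V_x(Q)$ in (4) is at most $u^j/j!$. Moreover,
$$S(Q)\le C\frac d{\sqrt n}\sqrt{k\wedge d^2}\;e^{4d^2/n}.$$

*Proof.* Let $0<x<1$ and $z=x+\delta$, where $|\delta|=r\sqrt{x(1-x)}$. We have $|z|\le x+\mathrm{Re}\,\delta+|\delta|^2/(2x)$, and similarly for $1-z$. Hence $|z|+|1-z|\le1+r^2/2$.

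Bernstein's bound and Cauchy's estimate with $r=j/d$ give
$$(x(1-x))^{j/2}|Q^{[j]}(x)|\le(ed/j)^j .$$
Since $\binom nj\ge(n/j)^j$, the $j$th term is at most $(u/j)^j\le u^j/j!$.

Apply the same estimate to $Q'$. Using $Q^{[j]}=(Q')^{[j-1]}/j$, Markov's inequality and $j^{j-2}\le(j-1)^{j-1}$, the $j$th term is also at most $(4xd^4/n)\,u^{j-1}/(j-1)!$. Summing both bounds over $j$ gives
$$V_x(Q)\le\frac{8d^2}n\,(1\wedge xd^2)\,e^{8d^2/n}.$$
Finally, $1\wedge xd^2\le(k\wedge d^2)w(x)$. ∎

From now on $d$ ranges over powers of two. By (a) and an affine correction, there are polynomials $Q_d$ of degree at most $d$ that vanish at $0$ and $1$ and satisfy $\|\phi-Q_d\|\le2A\omega(d^{-2})$. In particular $Q_1=0$. The differences $\Delta_d=Q_d-Q_{d/2}$ satisfy $\|\Delta_d\|\le C\omega(d^{-2})$.

Let $D$ be the largest power of two with $D^2\le\max(1,nL/16)$. Then $D\le n$ and $\tau\le D^{-2}\le64\tau$. We claim
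$$\|\phi-Q_D\|_w\le CJ(\tau),\qquad S(Q_D)\le C\big(J(\tau)+J(1)/\sqrt n\big).\tag{14}$$

Let $D'\ge D$ be the least power of two with $D'^2\ge k$. Markov's inequality gives $|\Delta_d(x)|\le2d^2x\|\Delta_d\|$. Comparing the dyadic sum with the integral in $J$,
$$\|\phi-Q_D\|_w\le k\|\phi-Q_{D'}\|+C\sum_{D<d\le D'}d^2\omega(d^{-2})\le CJ(D^{-2})\le CJ(\tau).$$

To bound $S(Q_D)$, apply Lemma 8 to each $\Delta_d$ with $2\le d\le D$. There are three ranges.

*Range $d^2\le K$.* The total is at most $Cn^{-1/2}\sum d^2\omega(d^{-2})\le CJ(1)/\sqrt n$.

*Range $d^2>n$.* Here $e^{4d^2/n}\le K^{1/4}$, $\omega(d^{-2})\le CL^2\omega(\tau)$ and $\sum d/\sqrt n\le\sqrt L$. Put $M=k\wedge\tau^{-1}$, so that $K\le M\le2/w(\tau)$. The total is at most
$$CL^{5/2}K^{1/4}M^{1/2}\omega(\tau)\le CL^{5/2}K^{-1/4}M\omega(\tau)\le CJ(\tau).$$

*Range $k<d^2\le n$.* If this range is nonempty, then $L=\log k$ and $\tau\le1/k$. Each term is at most $C\sqrt{k/n}\,d\,\omega(d^{-2})$. When $\alpha\ne1/2$, (3) bounds the sum by a geometric series. For $\alpha>1/2$ it is at most
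$$Ck\omega(1/k)/\sqrt n\le CJ(1)/\sqrt n .$$
For $\alpha<1/2$ it is at most
$$C\sqrt k\,\omega(1/n)\le C\sqrt kL^2\omega(\tau)\le Ck\omega(\tau)=CJ(\tau).$$

When $\alpha=1/2$, we treat the first and third ranges together. Their polynomials sum to $Q_{d_0}$ for some $d_0\le\sqrt n$. By (c), convolving $\phi(\sin^2t)$ with a Jackson kernel gives a trigonometric polynomial of degree $O(d_0)$, with derivative at most $C$ and approximation error at most $C/d_0$. It is within $C/d_0$ of $Q_{d_0}(\sin^2t)$.

Bernstein's derivative inequality for trigonometric polynomials then yields $|\frac d{dt}Q_{d_0}(\sin^2t)|\le C$. So the $j=1$ term of $V_x(Q_{d_0})$ is at most $C/n$.

The square root of the sum of the terms $j\ge2$ is a seminorm. By Lemma 8 its value at $\Delta_d$ is at most $Cd/n$, so its value at $Q_{d_0}$ is at most $C/\sqrt n$. Hence $S(Q_{d_0})\le C\sqrt{k/n}\le CJ(1)/\sqrt n$.

This proves (14). By Section 3, the unbiased estimator of $\sum_iQ_D(p_i)$ attains the claimed rate.

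### 5.2 Lower bound

**Lemma 9.** Suppose $\deg u\le n$, $u(0)=0$, $\|u\|_w\le1$ and $S(u)\le1$. Then $|(u(x)/x)'|\le CW(\tau)/\tau$ on $[0,\tau]$.

*Proof.* Expand $u$ at $x_0=L/n=L^2\tau\le1/2$. Since $w(x_0)\le1$, (4) gives $|u^{[j]}(x_0)|\le(2en/(jx_0))^{j/2}$. On the disc $|z-x_0|\le3x_0$, the $j$th Taylor term is therefore at most $(18eL/j)^{j/2}$. This is at most $e^{-j}$ for $j>400L$.

Let $R$ be the sum of the terms with $j>400L$. Since $w(\tau)\ge K^{-2}$, we have $|R|\le2K^{-400}\le w(\tau)$ on the disc. Put $\tilde R(z)=(R(z)-R(0))/z$. On the boundary circle $|z|\ge2x_0$. The maximum principle thus gives $|\tilde R|\le w(\tau)/x_0\le W(\tau)$ on the disc.

The polynomial $v(z)=u(z)/z-\tilde R(z)$ has degree at most $400L$, and $|v|\le3W(\tau)$ on $[\tau/2,x_0]$. For $|z|\le2\tau$,
$$|z-\tau/2|+|z-x_0|\le(x_0-\tau/2)+5\tau\le(1+10/L^2)(x_0-\tau/2).$$
Bernstein's growth bound gives $|v(z)|\le CW(\tau)$. Hence $|u(z)/z|\le CW(\tau)$ for $|z|\le2\tau$. Cauchy's estimate finishes the proof. ∎

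Let $\psi(x)=\phi(x)/x$. We first show that for every $t\le1/A$ there is $h\in(0,t/2]$ with
$$|\psi(t)-\psi(h)|\ge c\,W(h)J(t).\tag{15}$$
Take $h=2^{-j}t$, where $j\ge1$ is least such that $h\le1/k$. Telescoping (b) gives
$$|\psi(t)-\psi(h)|\ge\frac1{2A}\sum_{i=1}^j\frac{\omega(2^{-i}t)}{2^{-i}t}.$$
If $t\le1/k$, then $h=t/2$ and $W(h)\le2/(kh)$, and (15) follows. If $t>1/k$, then $h>1/(2k)$, so $W(h)\le3$ and the sum is at least $cJ(t)$.

Now let $r>\rho$, and choose $q$ with $\|\phi-q\|_w\le r$ and $S(q)\le r$. Since $|q(0)|\le r/k$, we may subtract $q(0)$ and assume $q(0)=0$ and $\|\phi-q\|_w\le2r$.

The $j=1$ term of (4) gives $|q'(x)|\le r\sqrt{2nw(x)/x}$ for $0<x\le1/2$. Integrating, $|q(x)|\le3r\sqrt n\,w(x)$. Thus $|\psi(x)|\le5r\sqrt n\,W(x)$. By (15) at $t=1/A$ and by (13),
$$J(1)/\sqrt n\le Cr.\tag{16}$$

By (14) and (16), the polynomial $u=q-Q_D$ satisfies $\|u\|_w+S(u)\le C(r+J(\tau))$. Since $\alpha<2$, Markov's inequality, (3) and (13) give
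$$\|(Q_D(x)/x)'\|\le\|Q_D''\|\le C\sum_{d\le D}d^4\omega(d^{-2})\le C\frac{\omega(\tau)}{\tau^2}\le CJ(\tau)\frac{W(\tau)}\tau .$$
Together with Lemma 9, this shows $|(q(x)/x)'|\le C(r+J(\tau))W(\tau)/\tau$ on $[0,\tau]$.

Apply (15) with $t=\eta\tau$, where $\eta\le1/A$. We obtain
$$cW(h)J(t)\le4rW(h)+C\eta\,\big(r+J(\tau)\big)W(\tau).$$
Here $W(h)\ge W(t)\ge W(\tau)$. Also, (13) gives $J(\tau)W(\tau)\le C\eta^{1-\beta}J(t)W(t)$. Dividing by $W(h)$,
$$cJ(t)\le Cr+C\eta^{2-\beta}J(t).$$
Fix $\eta$ small enough to absorb the last term. Then $J(\tau)\le CJ(\eta\tau)\le Cr$. Combining this with (16) and letting $r\downarrow\rho$ proves Theorem 2. ∎

## 6. Proof of Corollary 3

We verify the hypotheses of Theorem 2 in slightly greater generality. Let $\omega$ have index $\alpha\in(0,2)$, and let $s\ge2$ be an integer. Assume either $s>2\alpha$, or $s=2\alpha$ and $\omega(h)=h^\alpha$. Suppose $\phi\in C[0,1]\cap C^s(0,1]$ satisfies
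$$|\phi^{(s)}(x)|\lesssim\omega(x)x^{-s}\ \text{ on }(0,1],\qquad|\phi''(x)|\gtrsim\omega(x)x^{-2}\ \text{ near }0 .$$

**Condition (a).** We use the Ditzian–Totik form of Jackson's theorem [15, Theorems 2.1.1 and 7.2.1]. If $f^{(s-1)}$ is absolutely continuous and $d>s$, then
$$\mathcal E_d(f)\le C_sd^{-s}\big\|(x(1-x))^{s/2}f^{(s)}\big\|_{L^\infty}.$$
Put $h=d^{-2}$. Let $f=\phi$ on $[h,1]$. On $[0,h]$, let $f$ be the Taylor polynomial of $\phi$ at $h$ of degree $s-1$.

Taylor's formula gives $\|\phi-f\|\le C\int_0^h\omega(t)\,dt/t\le C\omega(h)$. The assumption on $s$ gives $x^{s/2}|f^{(s)}(x)|\le C\omega(h)d^s$. This proves (a) for $d>s$. The finitely many smaller $d$ are absorbed into the constant.

**Condition (b).** The continuous function $\phi''$ has constant sign near zero, and
$$\phi(2h)-2\phi(h)+\phi(0)=\int_0^{2h}\min(t,2h-t)\,\phi''(t)\,dt .$$
For small $h$, the integral has absolute value at least $c\,\omega(h)$.

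**Condition (c).** If $\omega(h)=\sqrt h$, integration gives $|\phi'(x)|\le Cx^{-1/2}$. Hence $\phi(\sin^2t)$ is Lipschitz.

For $\omega(h)=h^\alpha$, direct integration gives
$$J(t)\asymp\begin{cases}k(t\wedge1/k)^\alpha,&\alpha<1,\\ \log(1+kt),&\alpha=1,\\ t^\alpha(k\wedge1/t),&\alpha>1.\end{cases}$$
Substituting into Theorem 2 proves the corollary. ∎

**Example.** The function $\phi(x)=x\log^2x$ has no divergence speed in the sense of [1, 2]. It satisfies the conditions above with $\omega(h)=h\log(e/h)$ and $s=3$. For $3\le k\le n$, Theorem 2 gives
$$R^*\asymp\frac{k^2\log^2n}{n^2\log^2k}+\frac{\log^4k}n\asymp\frac{k^2}{n^2}+\frac{\log^4k}{n}.$$
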